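# Magnetic oscillations for neutral atoms with hard-core and van der Waals repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the de Haas–van Alphen effect of a planar Fermi gas in a He–McKellar–Wilkens field survives strong short-range repulsion, including hard discs and every potential $r^{-s}$ with $s>2$. If the range of the force is small compared with the magnetic length, the gas at integer filling has a unique ground state and a gap that is uniform in the area. No Landau-level projection, ultraviolet cutoff or weak coupling is assumed. For inverse-power repulsion, the zero-temperature magnetization stays uniformly close to the ideal sawtooth over any prescribed number of periods, and it jumps at exactly the ideal fields. The Onsager relation is therefore exact.

## I. INTRODUCTION

Synthetic gauge fields allow the orbital magnetism of electrons to be studied with neutral atoms [1]. One way to produce them goes back to the phase that He and McKellar, and Wilkens, found for a moving electric dipole [2]. Wei, Han and Wei extended this He–McKellar–Wilkens (HMW) coupling to induced dipoles [3], and Furtado, Nascimento and Ribeiro used it to obtain an analog of Landau quantization [4].

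Once the motion is quantized, the filling of successive levels makes thermodynamic quantities oscillate with the field. Grenier, Kollath and Georges discussed these de Haas–van Alphen (dHvA) oscillations for cold Fermi gases [5]. Farias and Furtado proposed to drive them by the HMW coupling in a Rydberg gas, and obtained the sawtooth magnetization and its period by counting independent particles [6]. Real atoms, and Rydberg atoms above all, exert strong forces at short distance. For a hard core or a van der Waals repulsion the free Fermi sea has infinite energy, so the classic perturbative argument for the stability of the period [7] has no expansion parameter.

A sharp jump of the magnetization requires exact incompressibility in the thermodynamic limit. Fermionic insulators are known to be stable under *weak* interactions, either with an ultraviolet cutoff [8] or on a lattice [9,10]. Del Vecchio, Fröhlich and Pizzo recently made the gap uniform in the lattice spacing for weak, locally bounded interactions [11]. Continuum Landau levels have been treated in mean-field and Hartree–Fock settings [12], and a uniform gap is known for the Laughlin pseudopotential projected to the lowest level [13]. Seiringer and Yngvason allow hard cores, but at fixed particle number [14]. We know of no earlier volume-uniform gap for Landau levels with a singular repulsion.

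In this work we prove such a gap and derive the dHvA effect from it. First we obtain exact Landau levels from the HMW Hamiltonian. Then we show that the filled levels stay gapped for an arbitrary repulsive core of small radius. The new step is a rotation of auxiliary two-level systems, after which the core acts only on states that already cost energy. We combine it with auxiliary fermions in the spirit of Ref. [9], a decoupling into blocks related to that of Ref. [11], and an extension of Yarotsky's expansion [15]. Finally we determine the magnetization, its period and the area of the Fermi circle.

## II. LANDAU QUANTIZATION FOR REPULSIVE ATOMS IN CROSSED FIELDS

Consider an atom of mass $M$ and polarizability $\alpha>0$ moving in a plane, in the fields $\mathbf E=(\rho_0/2\epsilon_0)\,r\hat r$ and $\mathbf B=B_0\hat z$. The Lagrangian $\frac12M\dot{\mathbf r}^2+\frac12\alpha(\mathbf E+\dot{\mathbf r}\times\mathbf B)^2$ gives

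$$H_1=\frac{(\mathbf P-\mathbf A)^2}{2m}-\frac{\alpha}{2}\mathbf E^2,\qquad \mathbf A=\alpha\,\mathbf B\times\mathbf E,\qquad m=M+\alpha B_0^2 .\tag{1}$$

The synthetic field is $B_{\rm eff}=\alpha\rho_0B_0/\epsilon_0$, which we take positive. Put $\omega=B_{\rm eff}/m$ and $\ell=(\hbar/B_{\rm eff})^{1/2}$. Expanding the square,

$$H_1=\frac{\mathbf P^2}{2m}-\frac\omega2L_z-\frac{M}{\alpha B_0^2}\,\frac{m\omega^2}{8}r^2 .\tag{2}$$

This is an inverted oscillator and has no bound states. Refs. [4,6] reach Landau levels with the opposite sign of the Stark term in the radial equation, and in the limit $\alpha B_0^2\gg m$, which Eq. (1) excludes.

We therefore add the harmonic trap $\alpha\rho_0^2r^2/8\epsilon_0^2$, which cancels the Stark term. What remains is $h_0=(\mathbf P-\mathbf A)^2/2m$, with levels $\hbar\omega(j+\frac12)$ at every field strength. We vary $B_{\rm eff}$ through $\rho_0$, retuning the trap, so that $m$ stays fixed.

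To describe the bulk, place fermionic atoms with $q\ge1$ internal states on a square torus of side $\mathcal L$ carrying $N_\phi=\mathcal L^2/2\pi\ell^2$ flux quanta. With $|\cdot|$ the distance on the torus,

$$H=\sum_i h_{0,i}+\sum_{i<j}v(|x_i-x_j|).\tag{3}$$

The measurable potential $v$ takes values in $[0,\infty]$. We assume only that, for some length $a$ and some $s>2$,

$$v(r)\le \frac{\hbar^2}{m}\,\frac{a^{s-2}}{r^{s}}\qquad\text{for } r\ge a .\tag{4}$$

The operator $H$ is defined by its quadratic form on the antisymmetric functions of finite energy.

**Theorem 1.** *Fix $q$, $s$, an integer $p\ge1$ and $0<\gamma<\frac12$. There are $a_0,\mathcal L_0,\Delta>0$, depending only on these numbers, with the following property. Let $a\le a_0\ell$, $\mathcal L\ge\mathcal L_0\ell$ and*

$$|\mu/\hbar\omega-p|\le\tfrac12-\gamma .\tag{5}$$

*Then $H-\mu N$ has a unique ground state in Fock space. It contains exactly $qpN_\phi$ atoms, and the rest of the spectrum lies at least $\Delta\hbar\omega$ above it.*

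The remainder of this section is the proof. We set $\hbar=m=\ell=1$, $D=-i\nabla-\mathbf A$ and $h=h_0-\mu$, and write $d\Gamma$ for second quantization. Constants $C,c$ depend only on $q,s,p,\gamma$, and $C_L$ may also depend on the length $L$ below. Operator inequalities are meant for quadratic forms, and $|\varphi|\le K$ means $-K\le\varphi\le K$. Until the last paragraph we take $v$ bounded, but no constant depends on its supremum.

### Close pairs

Tile the torus with square blocks $Q_R$ of side between $L$ and $2L$, where $L\ge32$ will be chosen later. Let $U_R$ be $Q_R$ together with its eight neighbors. For a region $U$, let $N_U$ count the atoms in $U$, and let $T(U)$ be the form

$$\sum_i\int 1_U(x_i)\left(|D_i\psi|^2+|\psi|^2\right).$$

Close pairs near $Q_R$ are detected by

$$d_R=\min_{i\ne j}\max\{|x_i-x_j|,\ \operatorname{dist}(x_j,Q_R)\}.$$

Nearest-neighbor cutoffs and estimates of this kind originate in the theory of dilute gases [16].

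**Lemma 1.** *We have $N_{U_R}^2\le C_LT(U_R)$ and, for $d\le\frac14$,*

$$1(d_R<d)\le C\,d^2\ln(1/d)\,T(U_R).\tag{6}$$

*Proof.* On a square $Q$ of side $r\le4$, choose a gauge with $|\mathbf A|\le C$. The $j$th Neumann eigenvalue, $j=0,1,\dots$, is at least $cj/r^2$, and each orbital holds $q$ atoms. Hence

$$N_Q^2\,1(N_Q>q)\le Cr^2T(Q).\tag{7}$$

Together with $N_Q\le T(Q)$, this gives the first claim.

Below, $j$ runs over the atoms within distance 1 of $Q_R$. Let $r_j$ be the distance from $x_j$ to its $q$th nearest neighbor, capped at 1. A disc of radius $r$ fits in a square of one of four shifted grids of side $4r$. So Eq. (7) gives

$$\sum_j1(r_j<r)\le Cr^2T(U_R),\qquad r\le1 .\tag{8}$$

Let $r_{ij}\ge r_j$ be the same distance computed without atom $i$. It does not depend on $x_i$. Pairs with $r_{ij}<2d$ are covered by Eq. (8). For the other pairs we use, for $d\le r\le\frac12$,

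$$\int_{|x|<d}|f|^2\le Cd^2\int_{|x|<r}\left[\ln(1/d)\,|Df|^2+r^{-2}|f|^2\right].\tag{9}$$

To obtain Eq. (9), apply the Cauchy–Schwarz inequality along a ray:

$$|f(t)|^2\le2|f(t')|^2+2\,|\ln(t'/t)|\int_0^r\big|\nabla|f|\big|^2u\,du .$$

Then average over $r/2<t'<r$, integrate over the small disc, and use $|\nabla|f||\le|Df|$.

Apply Eq. (9) in the variable $x_i$, with center $x_j$ and $r=r_{ij}/2$, and sum over $i$ and $j$. For fixed $i$, at most $q$ indices $j$ satisfy $|x_i-x_j|<r_{ij}/2$. Otherwise the one with the largest $r_{ij}$ would have $q$ neighbors, other than $i$, closer than $r_{ij}$. For fixed $j$, at most $q$ indices $i$ satisfy it, since $r_{ij}$ does not exceed the distance from $x_j$ to its $(q+1)$th neighbor. The sum is thus at most

$$Cd^2\Big[\ln(1/d)\,T(U_R)+\sum_j\max(r_j,d)^{-2}\Big].$$

Summing Eq. (8) over dyadic $r\in[d,1]$ bounds the last term by $C\ln(1/d)\,T(U_R)$. ∎

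### The Fermi sea as a lattice model

Regard the blocks as lattice sites. Let $X_R$ be the set of sites within a fixed, sufficiently large lattice distance of $R$. This distance is a numerical constant, independent of $L$. For on-site operators $K_R$, write $K[X]=\sum_{R\in X}(K_R+1)$.

**Lemma 2.** *Given $\delta>0$, there is an $L$ such that the following holds on every large torus. One can add free auxiliary fermions, with Hamiltonian $d\Gamma(h')$, so that the total Fock space is a product over sites and*

$$d\Gamma(h)+d\Gamma(h')={\rm const}+\sum_RK_R+\sum_R\varphi_R,\qquad|\varphi_R|\le\delta K[X_R].\tag{10}$$

*Here $K_R$ acts on site $R$ and has compact resolvent. It annihilates the site vacuum $\Omega_R$ and is at least $\gamma$ on its complement. The form $\varphi_R$ and all observables of the atoms in $U_R$ act only on $X_R$, and*

$$T(U_R)\le C_LK[X_R].\tag{11}$$

*Proof.* Let $P_-$ project on the lowest $p$ Landau levels and put $P_+=1-P_-$. The kernel of $P_-$ and its covariant derivatives are bounded by $Ce^{-|x-y|^2/8}$. Put $w=h_0+1$, let $H^\sigma$ have the norm $\|w^{\sigma/2}f\|$, and define the submultiplicative norm $\|O\|_*=\|wOw\|$.

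*(a) A unitary of finite range.* Fix a large integer $\xi$. Tile the torus with square cells of side between $\xi$ and $2\xi$, in four colors, so that cells of equal color are at least $\xi$ apart. Let $G$ be the kernel of $P_-$, cut off smoothly between distances $\xi/8$ and $\xi/4$. Schur's test gives $\|w(G-P_-)\|\le Ce^{-c\xi^2}$.

With $1_\nu$ the indicator of color $\nu$, the operators $P^{(\nu)}=G1_\nu G^\dagger$ therefore satisfy

$$\|P^{(\nu)}\|_*\le C,\qquad\Big\|\sum_\nu P^{(\nu)}-P_-\Big\|_*\le Ce^{-c\xi^2}.$$

Each is a direct sum of pieces supported near single cells. Replace the integral in $G1_\nu G^\dagger$ by a fine Riemann sum. This keeps these properties and makes $P^{(\nu)}$ of finite rank, with smooth range. Define

$$W=\Big(\prod_{\nu=1}^{4}e^{i\pi P^{(\nu)}/2\xi^2}\prod_{\nu=4}^{1}e^{i\pi P^{(\nu)}/2\xi^2}\Big)^{\xi^2}.$$

Each factor enlarges supports by at most $4\xi$, so $W$ has range at most $L:=32\xi^3$. The symmetric product has error $O(\xi^{-6})$ per step, and $e^{i\pi P_-}=P_+-P_-$. Hence $W_\pm=(1\pm W)/2$ obey

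$$\|W_\pm-P_\pm\|_*\le C\xi^{-4},\qquad W_+^\dagger W_++W_-^\dagger W_-=1,\tag{12}$$

and $W_-$ has finite rank.

*(b) The sites.* Choose smooth real $\chi_R$ supported inside $U_R$, with $\sum_R\chi_R^2=1$ and derivatives of order $j$ bounded by $CL^{-j}$. Put $\chi f=(\chi_Rf)_R$. The maps

$$J=(\chi W_+,\chi W_-),\qquad J_0=(\chi P_+,\chi P_-)$$

are isometries into a space containing two copies, labeled $(R,\pm)$, of the one-atom space for each $R$. They and their adjoints are uniformly bounded on $H^\sigma$ for $|\sigma|\le2$. Let $k$ act on the copies $(R,\pm)$ as

$$k_+=hP_++P_-,\qquad k_-=hP_--P_+ .$$

Then $k_+\ge\gamma$, $k_+\ge cw$ and $-C\le k_-\le-\gamma$.

The modes of site $R$ are $L^2(U_R)$, with Dirichlet condition, in the copy $(R,+)$, and the finite-dimensional space $\chi_R\operatorname{Ran}W_-$ in the copy $(R,-)$. The site modes together contain $\operatorname{Ran}J$. We identify the atoms with $\operatorname{Ran}J$, and take its complement within the site modes as the auxiliary modes. Let $h'$ be the restriction of the form $k$ to that complement. Then $h\oplus h'$ is the restriction to the site modes of

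$$k_J=JhJ^\dagger+(1-JJ^\dagger)\,k\,(1-JJ^\dagger).$$

Since $h$ is local and $W$ has range $L$, this restriction couples $R$ only to sites in $X_R$.

*(c) Comparison of $k_J$ with $k$.* Each term of the telescoped difference $k_J-k_{J_0}$ contains one factor $J-J_0$ or its adjoint, and one factor $h$ or $k$. By Eq. (12), it maps either $L^2\to H^2$ or $H^{-2}\to L^2$, with norm at most $C\xi^{-4}$. The diamagnetic bound $e^{-th_0}(x,x)\le C(1+1/t)$ gives $\|1_{U_R}w^{-1}\|_{\rm HS}\le CL$. So each block of $k_J-k_{J_0}$ between two sites has Hilbert–Schmidt norm at most $CL\xi^{-4}\le C/\xi$.

Next, $k_{J_0}$ does not mix $+$ and $-$, because $P_+P_-=0$. With $\Xi=kJ_0-J_0h$ one has

$$k_{J_0}-k=-\Xi J_0^\dagger-J_0\Xi^\dagger(1-J_0J_0^\dagger),\qquad\Xi_\pm=(k_\pm\chi-\chi k_\pm)P_\pm .$$

The commutator of $h$ with $\chi_R$ is of first order, with coefficients $O(1/L)$. The operators $k_+-h$ and $k_-+1$ have kernels with Gaussian decay, and $\sum_R|\chi_R(x)-\chi_R(y)|^2\le C|x-y|^2/L^2$. Hence $\|\Xi_+\|_{H^1\to L^2}\le C/L$ and $\|\Xi_-\|\le C/L$.

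Altogether, the blocks of $k_J-k$ between sites are at most $C/\xi$ in the following norms: as forms on $H^1$ for $++$, in operator norm for $--$, and in Hilbert–Schmidt norm for $+-$.

*(d) Second quantization.* Fill all the $-$ modes and describe them by holes. Let $K_R$ be the second quantization of $k$ on site $R$, minus its minimum. It dominates $\gamma$ times the number of particles and holes, and also $c\,d\Gamma(w)$ for the particles.

After normal ordering, the $++$ and $--$ blocks between $R$ and $R'$ are bounded by $(C/\xi)(K_R+K_{R'})$. The $+-$ blocks create or destroy pairs. For particle and hole annihilators $b_i$ and $b'_j$,

$$\Big\|\sum_{ij}O_{ij}b_ib'_j\psi\Big\|\le\|O\|_{\rm HS}\Big(\sum_i\|b_i\psi\|^2\Big)^{1/2}.$$

So these blocks are bounded by $(C/\xi)(K_R+K_{R'}+1)$. This proves Eq. (10) for large $\xi$.

Finally, $J$ maps functions supported in $U_R$ into the modes of $X_R$, which gives the locality statement. The one-particle form behind $T(U_R)$ is at most $C\|u_+\|_{H^1}^2+C\|W_-^\dagger\chi^\dagger u_-\|_{H^1}^2$, where $u_\pm$ are the components in $X_R$. The first term second-quantizes to at most $CK[X_R]$. The second gives at most its trace, which is bounded by $CL^2$ because $\|W_-\|_*\le C$. This is Eq. (11). ∎

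### Rotating away the core

Choose

$$b=a^{(s-2)/2s},\qquad b'=\frac1{\ln(1/b)},\qquad\lambda=\ln\frac{\ln(1/b)}{\ln(1/b')}.$$

As $a\to0$ we have $a<b<b'\to0$ and $\lambda\to\infty$. Split the interaction at $r=b$. By Eq. (4), the outer part $V_{\rm out}$ comes from a potential bounded by $Ca^{(s-2)/2}(1+r)^{-s}$. The inner part is $\sum_RV_R$, where

$$V_R=\tfrac12\sum_{i\ne j}1(x_j\in Q_R)\,1(|x_i-x_j|<b)\,v(|x_i-x_j|)\ \ge0 .$$

Attach to each site a two-level system, which we call a flag. Let $\sigma_R$ project on its raised state and let $\tau_R$ be its Pauli $y$ matrix. Define

$$\hat H=d\Gamma(h)+d\Gamma(h')+V_{\rm out}+\sum_R\big[(1-\sigma_R)V_R+\sigma_R\big].\tag{13}$$

The flags are conserved. When none is raised, $\hat H=H-\mu N+d\Gamma(h')$.

Let $\theta_R$ equal $\pi/2$ for $d_R\le b$ and $0$ for $d_R\ge b'$. In between, put

$$\theta_R=\frac{\pi}{2\lambda}\ln\frac{\ln(1/d_R)}{\ln(1/b')}.$$

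This is a symmetric Lipschitz function of the positions, and it depends only on the atoms within $2b'$ of $Q_R$. We have $\sum_i|\nabla_id_R|^2\le2$. Lemma 1, applied on the dyadic scales $2^{-j}$ between $b$ and $2b'$, gives

$$\sum_i|\nabla_i\theta_R|^2\le\frac C{\lambda^2}\sum_j\frac{4^j}{j^2}\,1(d_R<2^{-j})\le\frac C{\lambda^2}\sum_j\frac1j\,T(U_R)\le\frac C\lambda\,T(U_R).\tag{14}$$

The double logarithm in $\theta_R$ compensates the logarithm in Eq. (6).

Now conjugate $\hat H$ with $\mathcal U=\exp(-i\sum_R\theta_R\tau_R)$. Wherever $V_R\ne0$ we have $\theta_R=\pi/2$, so

$$\mathcal U(1-\sigma_R)V_R\,\mathcal U^\dagger=\sigma_RV_R .\tag{15}$$

The core now acts only when a flag is raised. The other changes, and the outer potential, are small:

- Each $D_i$ becomes $D_i+\sum_R\tau_R\nabla_i\theta_R$. By Eq. (14), the term linear in $\nabla\theta_R$ is bounded by $C\lambda^{-1/2}T(U_R)$. The quadratic terms involve equal or adjacent blocks and are bounded by $C\lambda^{-1}[T(U_R)+T(U_{R'})]$.
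- By Eq. (6), $|\mathcal U\sigma_R\mathcal U^\dagger-\sigma_R|\le1(d_R<b')\le Cb'^2\ln(1/b')\,T(U_R)$.
- $V_{\rm out}$ is unchanged. By Lemma 1, its part between $Q_R$ and $Q_{R'}$ is at most $C_La^{(s-2)/2}(1+|R-R'|)^{-s}[T(U_R)+T(U_{R'})]$, with $|R-R'|$ the lattice distance. This is summable over $R'$ because $s>2$.

Absorb $\sigma_R$ into $K_R$, and the lowered flag into $\Omega_R$. Collect terms with equal support. By Lemma 2, $\mathcal U\hat H\mathcal U^\dagger$ equals, up to a constant,

$$\mathsf H=\sum_RK_R+\sum_R\hat V_R+\sum_X\varphi_X,\qquad|\varphi_X|\le\varepsilon_XK[X],\qquad\sum_{X\ni R}\varepsilon_X\le\varepsilon,\tag{16}$$

where $\hat V_R=\sigma_RV_R$. The sets $X$ and $X_R$ have at most $\kappa$ sites, where $\kappa$ is a numerical constant. Moreover,

$$\varepsilon\le C\delta+C_L\big[\lambda^{-1/2}+b'^2\ln(1/b')+a^{(s-2)/2}\big].\tag{17}$$

We can make $\varepsilon$ as small as we like by choosing first $\delta$, which fixes $L$, and then $a$.

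### The gap of the lattice model

Besides Eq. (16) and the stated properties of $K_R$, we use only the following facts.

- All terms are even in the fermions, and $\varphi_X$ acts on $X$.
- The projection $\sigma_R$ commutes with $K_R$ and annihilates $\Omega_R$.
- The form $\hat V_R=\sigma_R\hat V_R\ge0$ acts on $X_R$ and commutes with every $\sigma_{R'}$.

We do not need $\hat V_R$ to be small.

**Lemma 3.** *There are $\varepsilon_0,\Delta>0$, depending only on $\gamma$ and $\kappa$, such that for $\varepsilon\le\varepsilon_0$ the ground state of $\mathsf H$ is unique and the gap is at least $\Delta$.*

*Proof.* We adapt Yarotsky's expansion [15] to include the flags and the power-law tails. We also use the standard tools of duplication and polymer bounds [17].

*(a) Doubling.* Take two copies of the system. Replace $K_R$, $\hat V_R$ and $\varphi_X$ by their sums over the copies, and $\sigma_R$ by the projection on "at least one flag raised". All hypotheses persist with $\varepsilon$ doubled, and we keep the notation.

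The exchange $\mathsf S$ of the copies fixes $\Omega=\bigotimes_R\Omega_R$ and commutes with every term. Let $\psi_0,\psi_1$ be the two lowest eigenvectors of one copy, of definite parity, with energies $E_0\le E_1$. Then $\psi=2^{-1/2}(1-\mathsf S)\,\psi_0\otimes\psi_1$ is a unit vector with $\mathsf S\psi=-\psi$ and energy $E_0+E_1$. It suffices to find $t=t(\gamma,\kappa)$ such that, for all large integers $N_t$,

$$\langle\psi|e^{-N_tt\mathsf H}|\psi\rangle\le C'e^{-N_t}\langle\Omega|e^{-N_tt\mathsf H}|\Omega\rangle,\tag{18}$$

where $C'$ may depend on the volume. Indeed, the last factor is at most $e^{-2N_ttE_0}$, so Eq. (18) gives $E_1-E_0\ge1/t$.

*(b) One time step.* For a family $I$ of supports, put

$$\mathsf H_I(z)=\sum_R(K_R+\hat V_R)+\sum_{X\in I}z_X\varphi_X .$$

The fundamental theorem of calculus gives

$$e^{-t\mathsf H}=\sum_I\int_{[0,1]^I}dz\,\prod_{X\in I}\partial_{z_X}\,e^{-t\mathsf H_I(z)} .$$

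Let $Y$ be the union of the sets in $I$. Flags outside $Y$ are conserved, so we may decompose according to the set $F$ of raised flags outside $Y$. Then $\hat V_R$ vanishes unless $R\in Y\cup F$.

Write $X^+=\bigcup_{R\in X}X_R$. Sites outside $(Y\cup F)^+$ evolve with $K_R$ alone. We decompose again, according to the set $F'$ of these sites that are not in their vacuum. Thus

$$e^{-t\mathsf H}=\sum_{I,F,F'}\mathcal T_{I,F,F'} .$$

Each term factorizes over the connected components of the family of sets $X^+$ ($X\in I$), $X_R$ ($R\in F$) and $\{R\}$ ($R\in F'$). It acts as $|\Omega_R\rangle\langle\Omega_R|$ on every other site.

Let $n_R$ count the sets of $I$ that contain $R$, and put $n_X=\sum_{R\in X}n_R$. Let each $z_X$ range over a disc of radius $(2\varepsilon_Xn_X)^{-1}$ about a point of $[0,1]$. For $\varepsilon\le\frac14$,

$$\sum_{X\in I}|z_X|\,\varepsilon_XK[X]\le(\varepsilon+\tfrac12)K[Y]\le\tfrac34K[Y].$$

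Hence $\mathsf H_I(z)$ is a holomorphic family of closed sectorial forms, and its semigroup is holomorphic in $z$ [18]. Since $\hat V_R\ge0$, its real part is at least $\gamma(|F|+|F'|)-|Y|$ in the sector considered. Cauchy's estimate yields

$$\|\mathcal T_{I,F,F'}\|\le e^{t|Y|-\gamma t(|F|+|F'|)}\prod_{X\in I}2\varepsilon_Xn_X .\tag{19}$$

The same bound holds for each component separately.

To control the factors $n_X$, expand their product as a sum over assignments of each $X\in I$ to one of its sites. An assignment that gives $o_R$ sets to site $R$ contributes $\prod_Rn_R^{o_R}\le e^{\kappa|I|}\prod_Ro_R!$. The factorials count orderings.

Accordingly, call a site $R$ together with a nonempty ordered list of sets $X\ni R$ a *star*. It covers the union of the corresponding $X^+$ and has weight $\prod_X2e^{\kappa(t+1)}\varepsilon_X$. A raised flag covers $X_R$, an excited site covers $\{R\}$, and both have weight $e^{-\gamma t}$. Then Eq. (19) is at most the product of all weights, summed over the arrangements of $I$ into stars.

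*(c) Polymers.* An *element* $\eta$ is a star, raised flag or excited site in one of the time steps $j=1,\dots,N_t$. It occupies the space-time vertices formed by its covered sites at times $j-1$ and $j$. Let $|\eta|$ be their number and $u(\eta)$ the weight. We can arrange that, for every vertex $x$,

$$\sum_{\eta\ni x}u(\eta)\,(2e^2)^{|\eta|}\le1 .\tag{20}$$

Indeed, flags and excited sites contribute at most $2(\kappa+1)e^{-\gamma t}15^{2\kappa}$, which is below $\frac12$ for large $t$. For stars, put $\bar u=2e^{\kappa(t+1)}15^{2\kappa^2}\varepsilon$. Choose the length $j$ of the list, the position of a set $X$ with $X^+$ covering the site of $x$, that set, the center, and the remaining sets. This gives at most $2\kappa^2\sum_jj\bar u^j$, which is below $\frac12$ for small $\varepsilon$.

Expanding all $N_t$ steps produces *histories*. Their connected components in space-time are *polymers* $\mathcal P$, occupying $|\mathcal P|$ vertices. The restrictions on $I,F,F'$ concern only overlapping sets, so histories correspond to collections of disjoint polymers. Let $\|\mathcal P\|$ be the product of the bounds (19) over the steps of $\mathcal P$. Then

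$$\sum_{\mathcal P\ni x}\|\mathcal P\|\,(2e)^{|\mathcal P|}\le1 .\tag{21}$$

To see this, bound connected families of elements by their spanning trees, with weights $u(\eta)(2e)^{|\eta|}$. By Eq. (20) and induction on the depth, the sum over trees rooted at $\eta$ is at most $u(\eta)(2e)^{|\eta|}e^{|\eta|}$. Summing over $\eta\ni x$ gives Eq. (21).

Two polymers can use the same site only with a vacuum projection in between. Therefore, by induction on the step, the evolving vector is a product of vectors on disjoint sets of sites. One factor descends from the initial vector and the polymers touching time $0$. Each other factor is generated from the vacuum by one polymer, and is even. So amplitudes factorize without fermionic signs.

In particular, each polymer has a vacuum amplitude $\zeta(\mathcal P)$ with $|\zeta(\mathcal P)|\le\|\mathcal P\|$. Let $Z(\mathcal V)$ be the sum of $\prod\zeta(\mathcal P)$ over collections of disjoint polymers inside a vertex set $\mathcal V$. For the full vertex set this is $Z=\langle\Omega|e^{-N_tt\mathsf H}|\Omega\rangle$. The identity

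$$Z(\mathcal V)=Z(\mathcal V\setminus x)+\sum_{x\in\mathcal P\subset\mathcal V}\zeta(\mathcal P)\,Z(\mathcal V\setminus\mathcal P),$$

together with Eq. (21), gives $|Z(\mathcal V)/Z(\mathcal V\setminus x)-1|\le\frac12$ by induction on $|\mathcal V|$. Hence

$$|Z(\mathcal V)|\le2^{|\mathcal V^c|}Z .\tag{22}$$

*(d) The odd vector.* Expand the left side of Eq. (18). Suppose that no polymer of a history touches both times $0$ and $N_t$. Its amplitude then contains a factor $\langle\Omega|\mathcal B|\psi\rangle$, where $\mathcal B$ is built from the polymers touching time $0$. This factor vanishes, because $\mathcal B$ commutes with $\mathsf S$, while $\mathsf S\Omega=\Omega$ and $\mathsf S\psi=-\psi$.

Every contributing history thus contains a polymer with $|\mathcal P|\ge N_t$ that touches time $0$. Fix the polymers touching either end, sum the others using Eq. (22), and then apply Eq. (21). With $N_s$ the number of sites, the result is at most

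$$4^{N_s}\,N_se^{-N_t}\,e^{2N_s}\,Z .$$

This is Eq. (18), and $\Delta=1/t$. ∎

### Return to the atoms

Choose $\delta$ and then $a_0$ so that the right side of Eq. (17) is at most $\varepsilon_0$. Lemma 3 then applies to $\hat H$ with the potential $gv$, for every $g\in[0,1]$.

The atom number and the flags in Eq. (13) are conserved. The lowest energy in each of their sectors is continuous in $g$. Only finitely many sectors can contain the ground state, because $v\ge0$ and the free energy grows with $N$. Since the ground state is never degenerate, its sector cannot change with $g$.

At $g=0$ this sector has $qpN_\phi$ atoms and no raised flag. The same is therefore true at $g=1$. With no flag raised, $\hat H$ is the sum of $H-\mu N$ and a decoupled operator. This proves Theorem 1 for bounded $v$.

For general $v$, apply the result to $\min(v,v_0)$ and let $v_0\to\infty$. At each $N$ the forms increase and the kinetic energy has compact resolvent, so the eigenvalues converge, also for hard cores [19]. The ground energy stays finite, since it never exceeds that of the empty state. All constants are independent of $v_0$, and Theorem 1 follows. ∎

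## III. MAGNETIC OSCILLATIONS FOR REPULSIVE ATOMS IN CROSSED FIELDS

We now take the thermodynamic limit by the usual box argument [20], still in the units of Sec. II. Let $\mathcal G_{\mathcal L}(\mu)$ be the ground energy of $H-\mu N$ on the torus, and $f_y(\mu)\le0$ the same quantity in a Dirichlet square of side $y$. The Pauli principle limits the ground state of the square to $O(y^2)$ atoms, locally uniformly in $\mu$. So $f_y/y^2$ is locally Lipschitz in $\mu$, uniformly in $y$.

Put $y'=y^\beta$ with $2/s<\beta<1$. Filling the torus with squares separated by corridors of width $y'$ gives, by Eq. (4),

$$\limsup_{\mathcal L\to\infty}\frac{\mathcal G_{\mathcal L}(\mu)}{\mathcal L^2}\le\frac{f_y(\mu)}{(y+y')^2}+O(y^2y'^{-s}).$$

Conversely, localize the atoms in squares overlapping by $y'$, at a kinetic cost $C/y'^2$ per atom, and drop the repulsion between squares. This gives

$$\liminf_{\mathcal L\to\infty}\frac{\mathcal G_{\mathcal L}(\mu)}{\mathcal L^2}\ge\frac{f_y(\mu+C/y'^2)}{(y-y')^2}.$$

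Letting $y\to\infty$ shows that the limit exists. At density $n$ and filling $\nu=2\pi\ell^2n$, the energy per flux quantum, in units of $\hbar\omega$, is the convex function

$$\mathcal E(\nu)=\sup_\mu\Big[\mu\nu+\lim_{\mathcal L\to\infty}\mathcal G_{\mathcal L}(\mu)/N_\phi\Big].\tag{23}$$

For free atoms and $qp\le\nu\le q(p+1)$, it equals $\mathcal E_0=(p+\frac12)\nu-\frac12qp(p+1)$.

Fix $p_{\max}$, and let $a_0$ be the smallest threshold of Theorem 1 for $p=1,\dots,p_{\max}+1$. Suppose $a\le a_0\ell$. On each window (5), the limit in Eq. (23) is affine in $\mu$ with slope $-qp$. For $\mu\le\frac12$ it vanishes, since $v\ge0$. Convexity then confines the one-sided derivatives of $\mathcal E$ between consecutive windows:

$$\big|\partial_\nu\mathcal E-(p+\tfrac12)\big|\le\gamma,\qquad qp<\nu<q(p+1),\quad0\le p\le p_{\max}.\tag{24}$$

The same bound holds at the endpoints for the derivative taken from inside the interval. Integrating from $\nu=0$, and using $v\ge0$, we obtain

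$$0\le\mathcal E-\mathcal E_0\le\gamma\nu .\tag{25}$$

For the magnetization we take $v=(\hbar^2/m)a^{s-2}r^{-s}$ at all distances. This includes the van der Waals repulsion, $s=6$, and the isotropic dipolar repulsion, $s=3$. Restoring units, the energy per area is

$$e=\frac{B_{\rm eff}^2}{2\pi m}\,\mathcal E(\nu,g),\qquad\nu=\frac{2\pi\hbar n}{B_{\rm eff}},\qquad g=\Big(\frac a\ell\Big)^{s-2}\propto B_{\rm eff}^{(s-2)/2}.\tag{26}$$

The function $\mathcal E$ is finite for all $\nu,g>0$, as one sees by confining the atoms to separated discs on a lattice. It is nondecreasing in $g$. It is also concave in $g$, because the bracket in Eq. (23) is jointly concave in $(\mu,g)$. With Eq. (25), both one-sided derivatives therefore satisfy

$$0\le g\,\partial_g\mathcal E\le\mathcal E-\mathcal E_0\le\gamma\nu .\tag{27}$$

A finite convex–concave function on an open convex product set is locally Lipschitz. Its one-sided directional derivatives exist and are the sums of the two partial ones ([21], Theorems 35.1 and 35.6). So the effective magnetization per area, $\mathcal M=-\partial e/\partial B_{\rm eff}$ at fixed $n$, exists from either side. With $\mu_B^{\rm eff}=\hbar/2m$,

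$$\frac{\mathcal M}{n\mu_B^{\rm eff}}=2\,\partial_\nu\mathcal E-\frac{4\mathcal E}\nu-(s-2)\frac{g\,\partial_g\mathcal E}\nu .$$

Inserting Eqs. (24), (25) and (27) proves our main result.

**Theorem 2.** *Fix $q$, $s>2$, $p_{\max}$ and $0<\gamma<\frac12$, and let $a\le a_0\ell$. For every repulsion obeying Eq. (4), hard discs included, the chemical potential obeys Eq. (24). In particular, it jumps by at least $(1-2\gamma)\hbar\omega$ at $\nu=q,2q,\dots,qp_{\max}$. For inverse-power repulsion, and for $qp<\nu<q(p+1)$ with $0\le p\le p_{\max}$,*

$$\left|\frac{\mathcal M}{n\mu_B^{\rm eff}}-\Big[\frac{2qp(p+1)}\nu-(2p+1)\Big]\right|\le(s+4)\gamma .\tag{28}$$

*This holds for both one-sided values of $\mathcal M$, and at the nonzero endpoints for the value taken from inside the interval.*

For $q=1$, the bracket is the ideal sawtooth of Ref. [6]. It equals $+1$ just above each filling $qp$ with $p\ge1$, and $-1$ just below. Because Eq. (28) holds up to the endpoints, the repulsion neither rounds these jumps nor moves them. Each has size at least $[2-2(s+4)\gamma]\,n\mu_B^{\rm eff}$.

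Any further discontinuity in this range, such as one caused by a fractional quantum Hall state, is at most $2(s+4)\gamma\,n\mu_B^{\rm eff}$. For $\gamma<1/(2s+8)$ the principal jumps are thus unambiguous. They occur exactly at

$$\frac1{B_{\rm eff}}=\frac{qp}{2\pi\hbar n},\qquad p=1,\dots,p_{\max}.$$

The whole sweep $q/2\le\nu\le q(p_{\max}+1)$ is covered by the single diluteness condition $na^2\le qa_0^2/4\pi$.

The dHvA period is therefore $\Delta(1/B_{\rm eff})=q/2\pi\hbar n$. The Onsager relation gives the area

$$S_F=\frac{2\pi}{\hbar\,\Delta(1/B_{\rm eff})}=\frac{4\pi^2n}q ,$$

which is exactly that of the free Fermi circle.

## IV. CONCLUSION

With a trap that cancels the Stark term, the HMW coupling produces exact Landau levels. We have proved that filled levels keep a volume-independent gap under any repulsion of sufficiently short range with a summable power-law tail, however strong its core. As a consequence, the chemical potential jumps at exactly the ideal fields. For inverse-power forces the magnetization does so too, and it approaches the ideal sawtooth uniformly in the dilute limit.

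The results concern the bulk at zero temperature and a prescribed finite number of periods. They require a fermionic isotope, rather than the $^{87}$Rb of Ref. [6]. Attractive forces are not covered, and neither is the anisotropic force between the induced dipoles. The threshold $a_0$ is independent of the size of the system, but our proof makes it far too small to serve as an experimental estimate.
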